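\documentclass[10pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theo}{Theorem}
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lemm}[theo]{Lemma}
\theoremstyle{definition}
\newtheorem{conj}[theo]{Conjecture}
\newtheorem{rema}[theo]{Remark}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\p}{\mathfrak{p}}
\newcommand{\q}{\mathfrak{q}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Nm}{Nm}

\title{Massey products modulo 2 over Pythagorean fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We prove the Massey vanishing conjecture modulo $2$ for all Pythagorean fields, in every length and in its strong form. No restriction is placed on the number of square classes or on the cohomological dimension.
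\end{abstract}

The following conjecture is due to Min\'a\v{c} and T\^an.

\begin{conj}[\cite{MT17}, \cite{MT16}] \label{conj}
Let $F$ be a field, $p$ a prime, $n \geq 3$, and $\chi_1, \dots, \chi_n \in H^1(F, \FF_p)$. If the Massey product $\langle \chi_1, \dots, \chi_n \rangle$ is defined, then it contains $0$.
\end{conj}

This is a statement about the absolute Galois group $G_F$. Write $U_{n+1}$ for the group of upper unitriangular matrices of size $n+1$ over $\FF_2$. By Dwyer's theorem \cite[Thm.2.4]{Dwy75}, for $p = 2$ the product contains $0$ if and only if there is a continuous homomorphism $G_F \to U_{n+1}$ whose superdiagonal entries are $\chi_1, \dots, \chi_n$.

The conjecture holds for $n = 3$, \cite{HW15}, \cite{Mat14}, \cite{EM17}, \cite{MT16}, for $n = 4$ and $p = 2$, \cite{GMT18}, \cite{MS23}, and for number fields, \cite[Thm.1.3]{HW23}. It has just been disproved for odd $p$, \cite{MTT26}. Its \emph{strong form} assumes only that the cup products $\chi_i \cup \chi_{i+1}$ vanish. That form fails in general for $p = 2$, \cite[Thm.1.6]{MS22}, but holds for fields of virtual cohomological dimension at most one, \cite[Thm.1.7]{PS18}, \cite[Thm.1.8]{PQ22}, and for Galois groups of elementary type, \cite{Qua22}, \cite{Qua23}.

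A field of characteristic $\neq 2$ is \emph{Pythagorean} if every sum of squares is a square. The closest earlier result is Quadrelli's \cite[Thm.1.2]{Qua23}, which gives the strong form for Pythagorean fields with \emph{finitely many square classes}. It rests on the classification of their maximal pro-$2$ Galois groups, \cite{Jac81}, \cite{Min86}; see \cite{HMMT25} for more about these groups.

Here we remove the finiteness hypothesis. Write $(a) \in H^1(F, \FF_2)$ for the Kummer character of $a \in F^\times$. Call $a_1, \dots, a_n \in F^\times$ a \emph{chain} if no ordering of $F$ makes two consecutive terms negative.

\begin{theo} \label{theo:main}
Let $K$ be a Pythagorean field, $n \geq 3$, and $a_1, \dots, a_n \in K^\times$. The following are equivalent.
\begin{enumerate}
\item $\langle (a_1), \dots, (a_n) \rangle$ contains $0$.
\item $\langle (a_1), \dots, (a_n) \rangle$ is defined.
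\item $(a_i) \cup (a_{i+1}) = 0$ for $1 \leq i < n$.
\item $a_1, \dots, a_n$ is a chain.
\end{enumerate}
In particular, Conjecture~\ref{conj} and its strong form hold for $K$ and $p = 2$.
\end{theo}

We deduce this from a statement about fields which need not be Pythagorean.

\begin{theo} \label{theo:general}
Let $F$ be a field containing a copy of $k = \QQ(\cos(\pi/2^n))$, and let $a_1, \dots, a_n$ be a chain in $F$. Then there are nonzero sums of squares $s_1, \dots, s_n \in F$ and a continuous homomorphism $G_F \to U_{n+1}$ with superdiagonal $(s_1a_1), \dots, (s_na_n)$.
\end{theo}

\begin{rema}
The factors $s_i$ cannot be omitted, since by \cite[Thm.1.6]{MS22} the strong form fails over some extension of $\RR$. We make no claim about Conjecture~\ref{conj} for other fields or for odd $p$.

A typical new case is the Pythagorean closure $K$ of $\RR(x_1, \dots, x_d)$ with $d \geq 2$. The elements $x_1 - c$, $c \in \RR$, are independent modulo squares. Moreover $K(\sqrt{-1})$ has cohomological dimension at least $d$, because $K$ embeds in $\RR((x_1))\cdots((x_d))$.

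The superdiagonal is the Frattini quotient of $U_{n+1}$. So Theorem~\ref{theo:main} also says that $U_{n+1}$ is a Galois group over a Pythagorean field exactly when that field has a chain of length $n$ which is independent modulo squares.
\end{rema}

\emph{Some geometry.} Picture the $a_i$ as functions on a compact real variety, whose zero sets cut it into chambers. Over each chamber there is an obvious candidate for the image of complex conjugation: the matrix $1 + \sum E_{i,i+1}$, summed over those $i$ with $a_i < 0$. The chain condition says precisely that its square is $1$. The difficulty lies along walls where a whole run $a_j, \dots, a_l$ changes sign. The matrices on the two sides generate a dihedral group whose order grows with the length of the run, so the representation has to ramify accordingly.

\emph{Sketch of the construction.} We first blow up until any two consecutive $a_i$ have, locally, either disjoint or equal walls. Then we build the representation one column at a time. To add a column it is enough to find an element $b$, in a suitable \'etale algebra $L$, whose norm is $a_{i+1}$ up to a sum of squares. This is a condition on signs: $b$ should be negative on one marked sheet of $L$ over $\{a_{i+1} < 0\}$, and positive on all other real sheets. We prescribe $b$ by congruences along the walls and obtain it elsewhere by Weierstrass approximation.

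The main point is to keep the induction going. After adjoining a $2^{i+1}$-th root of $a_{i+1}$, we arrange that $b$ is approximately a square over $\{a_{i+1} \geq 0\}$, at the complex sheets as well as the real ones. This singles out a square root of $b$ on every sheet, and that choice is the next marked sheet.

\emph{Provenance.} Building unipotent representations from elements of prescribed norm is a familiar method, \cite{HW15}, \cite{GMT18}, \cite{MS23}. Absorbing ramification by extracting roots is the idea of Abhyankar's lemma. Approximation with interpolation, and division by a sum of squares of generators of an ideal, are standard in real algebraic geometry, \cite{BCR98}. The only deep input is resolution of singularities, \cite{Hir64}. This note was written by an AI system and has not been refereed.

\section{A construction of the model} \label{sec:model}

Throughout, we extend a chain by $a_0 = a_{n+1} = 1$. Sets of ring homomorphisms to $\RR$ or $\CC$ carry the topology of pointwise convergence, and we write $g(x)$ for $x(g)$.

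\begin{prop} \label{prop:model}
Let $F$ be a finitely generated formally real field and $a_1, \dots, a_n$ a chain in $F$. There are a regular noetherian $\QQ$-algebra $A$ with fraction field $F$, and a nonempty compact set $M$ of homomorphisms $A \to \RR$, with the following properties.
\begin{enumerate}
\item[\textup{(A1)}] $A$ is dense in $C(M, \RR)$, and every maximal ideal of $A$ is the kernel of a point of $M$.
\item[\textup{(A2)}] Call $x \in M$ \emph{generic} if it is injective. The generic points are dense, and an element of $F^\times$ which is positive at all of them is a sum of squares.
\item[\textup{(A3)}] After multiplying each $a_i$ by a nonzero sum of squares, the $a_i$ lie in $A$, and for $1 \leq i \leq n+1$ there are comaximal ideals $P_i, Q_i \subseteq A$ with
\[ a_iA = P_iQ_i, \qquad a_{i-1} + a_i \in P_i^2, \qquad a_{i-1} - 1 \in Q_i. \]
Moreover, $a_{i-1}(x) > 0$ whenever $x \in M$ and $a_i(x) < 0$.
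\end{enumerate}
\end{prop}

\begin{proof}
By \cite{Hir64} there is a smooth integral $V \subseteq \PP^m_\QQ$ with function field $F$ such that the divisors of all the $a_i$ are supported on one strict normal crossings divisor. Let $M = V(\RR)$. It lies in the affine open $U \subseteq V$ where the sum of the squares of the coordinates is nonzero. Let $A$ be the localisation of $\QQ[U]$ at the elements with no zero on $M$.

\emph{Properties \textup{(A1)} and \textup{(A2)} hold.} Density of $A$ is the Stone--Weierstrass theorem. If an ideal has no zero on $M$, the sum of the squares of a set of generators is a unit. This proves (A1).

The countably many proper closed subvarieties of $V$ meet the manifold $M$ in nowhere dense sets, so the generic points are dense. If $g \in F^\times$ is not a sum of squares, it is negative for some ordering, \cite[Ch.1]{BCR98}. By Tarski's transfer principle \cite[Ch.5]{BCR98}, it is then regular and negative at some point of $M$, and hence at a generic one. Taking $g = -1$ shows $M \neq \varnothing$.

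\emph{The divisors can be made reduced.} On $\Spec A$ write $\operatorname{div}(a_i) = D + 2E$ with $D$ effective and reduced. Let $g_1, \dots, g_l$ generate the invertible fractional ideal of $E$. The residue fields of the maximal ideals are formally real, so $\sum g_j^2$ has divisor $2E$. Dividing by it, we may assume that $a_i \in A$ has divisor $D$.

\emph{Consecutive walls are locally disjoint or equal.} We claim that at each $x \in M$ one of the following holds:
\begin{enumerate}
\item[(a)] $a_{i-1}(x) > 0$;
\item[(b)] $a_i(x) > 0$;
\item[(c)] both vanish at $x$, and $a_{i-1}/a_i$ is a unit at $x$ with negative value.
\end{enumerate}
Near $x$, each of the two functions is a unit times a squarefree monomial in the local equations of the normal crossings divisor. These equations are part of a coordinate system on $M$. The two functions are never both negative, since generic points are dense and define orderings.

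Suppose that (a) and (b) fail. If one function were negative at $x$, the other would be nonnegative near $x$, so its monomial would be trivial and it would be positive at $x$. Hence both vanish. Two distinct nontrivial squarefree monomials take all four pairs of signs near $x$. So the monomials agree, and the ratio is a unit, necessarily negative. This proves the claim, and with it the last assertion of (A3).

\emph{The congruences can be arranged.} Among the height one primes containing $a_i$, let $P_i$ be the product of those which contain $a_{i-1}$, and $Q_i$ the product of the others. Then $a_iA = P_iQ_i$. The zeros of $P_i$ in $M$ satisfy (c), and those of $Q_i$ satisfy (a). By (A1), $P_i$ and $Q_i$ are therefore comaximal. For the same reason $-a_{i-1}/a_i$ defines a unit of $A/P_i$, and $a_{i-1}$ a unit of $A/Q_i$, each positive at the relevant zeros.

Now treat $i = 1, \dots, n$ in turn. The ideals $P_i$ and $Q_{i+1}$ are comaximal, because $a_i$ lies in the first and is a unit modulo the second. Choose $v \in A$ with
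\[ v \equiv -a_{i-1}/a_i \pmod{P_i}, \qquad v \equiv 1/a_i \pmod{Q_{i+1}}. \]
It is positive on the zero set of $P_iQ_{i+1}$. After adding a large multiple of the sum of the squares of generators of that ideal, it is positive on all of $M$. Then $v$ is a unit and a sum of squares, and we replace $a_i$ by $va_i$. This changes none of the ideals, and gives $a_{i-1} + a_i \in P_i^2$ and $a_i - 1 \in Q_{i+1}$. The two remaining congruences are trivial, since $a_0 = 1$ and $P_{n+1} = A$.
\end{proof}

\section{A construction for one column} \label{sec:column}

Keep the data of Proposition~\ref{prop:model}, with the $a_i$ normalised as in (A3), and assume $k \subseteq F$. Then $k \subseteq A$, as $A$ is normal.

For a finite \'etale $F$-algebra $L$, let $B(L)$ be the integral closure of $A$ in $L$. It is finite over $A$. Put
\[ Y(L) = \{ y : B(L) \to \CC \mid y|_A \in M \}. \]
This is a compact space on which complex conjugation acts.\footnote{Each element of $B(L)$ satisfies a monic equation whose coefficients are bounded on $M$. So $Y(L)$ is closed in a product of closed discs.} Its fibre over a generic point $x$ is the set of extensions of $x$ to homomorphisms $L \to \CC$. We freely use that homomorphisms to $\CC$ extend along integral extensions, with any prescribed kernel lying over the given one.

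An element of $L$ is \emph{regular at $y$} if it lies in the local ring at $\ker y$. It then defines a continuous function near $y$. A function $\phi$ is \emph{equivariant} if $\phi(\bar y) = \overline{\phi(y)}$.

For $0 \leq i \leq n$ set
\[ F_i = F[\alpha_i] / (\alpha_i^{2^i} - a_i), \]
so that $F_0 = F$ and $\alpha_0 = 1$. For a finite \'etale $F_i$-algebra $L$, let $Y^+(L) \subseteq Y(L)$ be the closed set where $\alpha_i$ is real and nonnegative. An \emph{$i$-marking} of $L$ is a subset $\Sigma \subseteq Y^+(L)$, stable under conjugation, such that:
\begin{enumerate}
\item[(M1)] $\Sigma$ is open and closed in $Y^+(L)$.
\item[(M2)] Over each generic $x \in M$ with $a_i(x) > 0$ there is exactly one point of $\Sigma$.
\item[(M3)] There is an idempotent $e \in B(L)/a_{i+1}B(L)$ such that a point $y \in Y(L)$ with $a_{i+1}(y) = 0$ lies in $\Sigma$ if and only if $e(y) = 1$.
\end{enumerate}

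Finally, for $b \in L^\times$ let $\Spec L_b$ be the Weil restriction of $\Spec L[\sqrt b]$ from $L$ to $F$. Its geometric points are the families $(\varepsilon_s)$, indexed by $s \in \Hom_F(L, \bar F)$, with $\varepsilon_s^2 = s(b)$. There is a tautological square root $\varepsilon \in L \otimes_F L_b$ of $b$.

\begin{prop} \label{prop:step}
Let $0 \leq i < n$, and let $L$ be a finite \'etale $F_i$-algebra with an $i$-marking. Then there is $b \in L^\times$ such that $\Nm_{L/F}(b)/a_{i+1}$ is a sum of squares in $F$, and $L_b \otimes_F F_{i+1}$ has an $(i+1)$-marking.
\end{prop}

\begin{proof}
Let $\Sigma$ and $e$ be the given marking and idempotent. Abbreviate
\begin{gather*}
N = 2^i, \quad a = a_i, \quad f = a_{i+1}, \quad \alpha = \alpha_i, \quad \gamma = \alpha_{i+1}, \\
P = P_{i+1}, \quad Q = Q_{i+1}, \quad J = Q_{i+2}.
\end{gather*}
Thus $\alpha^N = a$, $\gamma^{2N} = f$, $fA = PQ$, and
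\[ a + f \in P^2, \qquad a \equiv 1 \pmod Q, \qquad f \equiv 1 \pmod J. \]
Put $B = B(L)$, $Y = Y(L)$, $C = B(L \otimes_F F_{i+1})$ and $X = Y(L \otimes_F F_{i+1})$. Let $X^+ \subseteq X$ be the set where $\gamma \geq 0$. Since $C[1/f]$ is the \'etale extension of $B[1/f]$ obtained by adjoining $\gamma$, the projection $X^+ \to Y$ is a homeomorphism over $\{f > 0\}$. We identify these two parts.

We will construct $b \in B$ together with an approximate square root $r \in C$.

\emph{Prescribing $b$ and $r$ along the walls.} Lift $e$ to an idempotent modulo $f^2$. Then
\[ B/f^2B = e(B/P^2B) \times e(B/Q^2B) \times (1-e)(B/f^2B). \]
Accordingly, the primes of $B$ or $C$ containing $f$, and the zeros of $f$ in $Y$ or $X$, are of three \emph{types}, which we call $P$, $Q$ and $0$. By (M3), a zero of $f$ in $Y$ lies in $\Sigma$ if and only if it has type $P$ or $Q$. At a point of type $Q$ we have $\alpha = 1$, because $\alpha \geq 0$ and $\alpha^N = 1$ there.

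Type $P$ does not occur for $i = 0$, since $P_1 = A$. Suppose $i \geq 1$, so that $N$ is even. In $(1+P)^{-1}A$ the ideal $P$ is generated by $f$, and $a/f \equiv -1$ modulo $f$. The element $\zeta = \alpha/\gamma^2$ satisfies $\zeta^N = a/f$. It is therefore a unit of $(1+P)^{-1}C$, and $\zeta^N \equiv -1$ modulo $f$. Choose $\omega \in k[T]$ with\footnote{Each factor of $k[T]/(T^N+1)$ contains $\sqrt{-1}$ and $\cos(\pi/2N)$, so it contains the $4N$-th roots of unity. Since $(-T)^{2N} = 1$, the element $-T$ is a square in each factor.}
\[ \omega(T)^2 \equiv -T \pmod{T^N + 1}. \]

Define local models $c$ and $d$ by the following table.
\[
\begin{array}{c|ccc}
\text{type} & P & Q & 0 \\ \hline
c & -\alpha & f & 1 \\
d & \gamma\,\omega(\zeta) & \gamma^N & 1
\end{array}
\]
In the local ring at a prime of the given type, $c$ and $d$ divide $f$, and $c/d^2 \equiv 1$ modulo $f$. For type $P$ this is because $c/d^2 = -\zeta/\omega(\zeta)^2$.

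As $f$ and $J$ are comaximal, we can choose $b_0 \in B$ and $r_0 \in C$ which are congruent to $1$ modulo $J$, and which agree with $c$ and $d$ respectively modulo $f^2$ on each of the three factors. Then, whenever $b \equiv b_0$ and $r \equiv r_0$ modulo $f^2$, we have
\begin{equation} \label{equa:local}
b \in c\,(1 + fB_\p), \qquad r \in d\,(1 + fC_\q), \qquad b/r^2 \in 1 + fC_\q
\end{equation}
for all primes $\p \subseteq B$ and $\q \subseteq C$ containing $f$.

By compactness, for small $\delta > 0$ the set $\{|f| \leq \delta\}$, in $Y$ or in $X$, is a disjoint union of small neighbourhoods of the zeros of the three types. On it, \eqref{equa:local} gives the uniform estimates
\begin{equation} \label{equa:estimates}
b_0 = c\,(1 + O(f)), \qquad r_0 = d\,(1 + O(f)), \qquad w := b_0/r_0^2 = 1 + O(f).
\end{equation}
Also $|c|$ and $|d|$ are bounded below there by a positive constant times $|f|$.

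\emph{The prescriptions extend to continuous functions.} Let $W = \CC \setminus (-\infty, 0]$. This set is star-shaped about $1$, and its real elements are positive.

On $\{f < 0\} \subseteq Y$ we have $a > 0$ by (A3). So $\alpha/|\alpha|$ is a locally constant $N$-th root of unity there, and by (M1) the set $\Sigma \cap \{f < 0\}$ is open and closed in $\{f < 0\}$. Let $\sigma$ be $-1$ on this set and $1$ on the rest of $\{f < 0\}$. We claim that for small $\delta < 1$,
\begin{enumerate}
\item[(i)] $r_0 \in W$ and $|w - 1| < \frac14$ on $X^+ \cap \{0 < f \leq \delta\}$;
\item[(ii)] $\sigma b_0 \in W$ on $Y \cap \{-\delta \leq f < 0\}$.
\end{enumerate}
By \eqref{equa:estimates}, it suffices to keep the arguments of $d$ and of $\sigma c$ bounded away from $\pi$.

For (i), we have $\gamma > 0$, which settles types $Q$ and $0$. At a point of type $P$ we have $\zeta^N = -1$ with $N$ even. So $\omega(\zeta)^2 = -\zeta$ is not real, and neither is $\omega(\zeta)$. Compactness gives the required bound nearby.

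For (ii), points near a zero of type $0$ lie outside the closed set $\Sigma$, so $\sigma c = 1$. By (M1), a point near a zero of type $P$ or $Q$ lies in $\Sigma$ exactly when $\alpha \geq 0$. Near type $Q$, the value of $\alpha$ is close to $1$ and hence positive, so $\sigma c = -f > 0$. Near type $P$, either $\alpha > 0$ and $\sigma c = \alpha$, or else $\sigma c = -\alpha$ and $\alpha/|\alpha|$ is an $N$-th root of unity other than $1$. This proves the claim.

Fix such a $\delta$, and a continuous $t : M \to [0,1]$ equal to $1$ on $\{|f| \leq \delta/2\}$ and to $0$ on $\{|f| \geq \delta\}$. Define $\tilde r$ on $X^+$ and $\tilde b$ on $Y$ by
\[
\tilde r = t r_0 + 1 - t, \qquad
\tilde b = \begin{cases}
\tilde r^{\,2} \, (1 + t(w-1)) & \text{where } f > 0, \\
b_0 & \text{where } f = 0, \\
\sigma \, (t \sigma b_0 + 1 - t) & \text{where } f < 0,
\end{cases}
\]
reading $t(w-1)$ as $0$ where $t = 0$. These functions agree with $r_0$ and $b_0$ on $\{|f| \leq \delta/2\}$. They are continuous and equivariant, and by (i) and (ii) they do not vanish where $f \neq 0$. Consequently $|\tilde r|$ and $|\tilde b|$ are bounded below by a positive constant times $|f|$. Both equal $1$ at the zeros of $J$, since $f = 1 > \delta$ there.

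At a point $y = \bar y$ with $f(y) \neq 0$, the value $\tilde b(y)$ is real. By (i) and (ii), it is negative exactly when $y \in \Sigma$ and $f(y) < 0$.

\emph{The continuous functions can be made algebraic.} The functions $(\tilde b - b_0)/f^2$ on $Y$ and $(\tilde r - r_0)/f^2$ on $X^+$, extended by zero across $\{f = 0\}$, are continuous and equivariant. They vanish at the zeros of $J$. By Lemma~\ref{lemm:approx} below, they are uniform limits of elements of $JB$ and $JC$ respectively. Together with the lower bounds above, this yields
\[ b \in b_0 + f^2JB, \qquad r \in r_0 + f^2JC \]
with
\[ |b/\tilde b - 1| < \tfrac{1}{10} \ \text{ on } Y \cap \{f \neq 0\}, \qquad |r/\tilde r - 1| < \tfrac{1}{10} \ \text{ on } X^+ \cap \{f \neq 0\}. \]
The element $b$ has no zero over a generic point, so $b \in L^\times$. Adding to $r$ a suitable small rational multiple of a nonzero element of $f^2J$, we may assume that $r$ is invertible in $L \otimes_F F_{i+1}$.

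Put $u = b/r^2$. We have:
\begin{enumerate}
\item[(iii)] $u$ is regular at every point of $X^+$, and $|u - 1| < 1$ there;
\item[(iv)] at every prime of $C$ containing $f$ or $J$, the element $u$ is regular and has residue $1$.
\end{enumerate}
Indeed, (iv) follows from \eqref{equa:local} and from $b \equiv r \equiv 1$ modulo $J$. It implies (iii) where $f = 0$. Where $f > 0$, we have $u = (b/\tilde b)(r/\tilde r)^{-2}(1 + t(w-1))$, and $\frac{11}{10} \cdot (\frac{10}{9})^2 \cdot \frac54 < 2$.

\emph{The norm of $b$ has the sign of $f$.} Let $x \in M$ be generic. Then $\Nm_{L/F}(b)(x)$ is the product of the values $b(y)$ over the points $y$ above $x$. Conjugate pairs contribute positive factors, and at a real point $b$ has the sign of $\tilde b$. If $f(x) > 0$, no real factor is negative. If $f(x) < 0$, then $a(x) > 0$, and by (M2) there is exactly one point of $\Sigma$ above $x$. This point is real, because $\Sigma$ is stable under conjugation. So exactly one real factor is negative. By (A2), $\Nm_{L/F}(b)/f$ is a sum of squares.

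\emph{The new marking.} Put $L' = L_b \otimes_F F_{i+1}$ and $A' = A[\gamma]$. Let $H$ be the set of homomorphisms $A' \to \RR$ which restrict to a point of $M$ and have $\gamma \geq 0$. For $h \in H$, every prime of $C$ over $\ker h$ is the kernel of a point of $X^+$. So by (iii), the ideal $\{q \in A' \mid qu \in C\}$ has no zero on $H$. Let $q$ be the sum of the squares of a set of generators. Then $qu \in C$, and $q$ has no zero on $H$.

Let $E/F$ be a finite Galois extension splitting $L$. For $s \in \Hom_F(L, E)$, let $\eta_s \in E \otimes_F L'$ be the image of $\varepsilon/r \in L \otimes_F L'$ under $s \otimes 1$. Its square is the image of $u$, so $q\eta_s$ is integral over $A$. Hence the Galois invariant polynomial
\[ \Phi(T) = \prod_s (T - \eta_s) \]
has coefficients in $B(L')[1/q]$. It can therefore be evaluated at any $y \in Y^+(L')$, giving a monic polynomial $\Phi_y \in \CC[T]$ which depends continuously on $y$.

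Lift $y$ to $Y(E \otimes_F L')$. The roots of $\Phi_y$ are the values of the $\eta_s$, and their squares are values of $u$ at points of $X^+$. By (iii), no root lies on the imaginary axis. Define
\[ \Sigma' = \{ y \in Y^+(L') \mid \text{all roots of } \Phi_y \text{ have positive real part} \}. \]
This set is stable under conjugation, and it satisfies (M1) by continuity of roots.

For (M2), let $x$ be generic with $f(x) > 0$. A point of $Y^+(L')$ above $x$ amounts to a choice of square root of $b(z)$ for each $z \in Y$ above $x$. The corresponding roots of $\Phi$ are these square roots divided by $r(z)$, with $z$ regarded as a point of $X^+$. For each $z$, exactly one of the two choices gives a positive real part.

For (M3), recall that $a_{i+2}A = P_{i+2}J$, with comaximal factors. On $V(P_{i+2}) \subseteq \Spec A'$ both $f$ and $\gamma$ vanish, by (A3). On $V(J)$ we have $\gamma^{2N} = 1$, a separable equation. Hence
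\[ Z = V(P_{i+2}) \sqcup V(J, \gamma - 1) \]
is open and closed in $\Spec A'/a_{i+2}A'$. A zero of $a_{i+2}$ in $Y(L')$ belongs to $Y^+(L')$ if and only if it lies over $Z$. By (A1), every closed point of $Z$ is the kernel of a point of $H$, so $q$ is invertible on $Z$.

By (iv), each $\eta_s$ has residue $\pm 1$ at every prime over $Z$. So, with $m = \dim_F L$, the element
\[ (-\tfrac12)^m \, \Phi(-1) = \prod_s \frac{1 + \eta_s}{2} \]
has residue $0$ or $1$ at every prime of $B(L')$ over $Z$. The primes over $Z$ at which it has residue $1$ form an open and closed subset of $\Spec B(L')/a_{i+2}B(L')$. The associated idempotent takes the value $1$ at a point $y$ exactly when $y \in Y^+(L')$ and all roots of $\Phi_y$ equal $1$. For a zero $y$ of $a_{i+2}$, this says that $y \in \Sigma'$.
\end{proof}

\begin{lemm} \label{lemm:approx}
Let $L$ be a finite \'etale $F$-algebra, $J \subseteq A$ an ideal, and $Z \subseteq Y(L)$ a closed subset stable under conjugation. Let $\phi : Z \to \CC$ be continuous and equivariant, and suppose that it vanishes at the zeros of $J$ in $Z$. Then $\phi$ is a uniform limit on $Z$ of elements of $JB(L)$.
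\end{lemm}

\begin{proof}
Let $g$ be the sum of the squares of generators of $J$. As $\lambda \to 0^+$, the function $g\phi/(g + \lambda)$ tends uniformly to $\phi$. So it suffices to approximate $\phi/(g+\lambda)$ by elements of $B(L)$, and we may assume $J = A$. Extending $\phi$ by Tietze's theorem and averaging, we may also assume $Z = Y(L)$.

Fix $\epsilon > 0$ and $x \in M$. The reduction of the finite $\RR$-algebra $B(L) \otimes_{A,x} \RR$ is the algebra of all equivariant functions on the fibre over $x$, and the image of $B(L)$ in it is dense. So some element of $B(L)$ is within $\epsilon$ of $\phi$ on this fibre. By compactness, the same holds over a neighbourhood of $x$. A finite partition of unity on $M$ now gives a function $\sum \lambda_j g_j$ within $\epsilon$ of $\phi$, with $\lambda_j \in C(M, \RR)$ and $g_j \in B(L)$. Approximate the $\lambda_j$ using (A1).
\end{proof}

\section{A construction for all $n$}

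\begin{prop} \label{prop:tower}
In the setting of Section~\ref{sec:column}, for each $0 \leq i \leq n$ there are:
\begin{enumerate}
\item a continuous homomorphism $\rho : G_F \to U_{i+1}$ with superdiagonal $(s_1a_1), \dots, (s_ia_i)$, where the $s_j$ are nonzero sums of squares;
\item a finite \'etale $F_i$-algebra $L$ with an $i$-marking;
\item a $G_F$-equivariant map $\lambda$ from $S = \Hom_F(L, \bar F)$ to the set of vectors in $\FF_2^{i+1}$ with last coordinate $1$, where $G_F$ acts through $\rho$.
\end{enumerate}
\end{prop}

\begin{proof}
For $i = 0$ take $L = F$, $\Sigma = M$ and $e = 1$. Suppose the data are given for some $i < n$, and let $b$ be as in Proposition~\ref{prop:step}.

\emph{The element $b$ adds a column.} The set $S_b = \Hom_F(L_b, \bar F)$ is a $G_F$-equivariant torsor under the permutation module $\FF_2[S]$, which acts by changing signs. Choose $\varepsilon^0 \in S_b$ and put $z_g = g\varepsilon^0 - \varepsilon^0 \in \FF_2[S]$. Then $z_{gh} = z_g + gz_h$. Extend $\lambda$ linearly to $\FF_2[S]$. The formula
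\[ \rho'(g) = \begin{pmatrix} \rho(g) & \lambda(z_g) \\ 0 & 1 \end{pmatrix} \]
defines a continuous homomorphism $G_F \to U_{i+2}$.

Its new superdiagonal entry is the last coordinate of $\lambda(z_g)$, which is the sum of the coordinates of $z_g$. This sum records the sign by which $g$ acts on $\prod_s \varepsilon^0_s$, a square root of $\Nm_{L/F}(b)$. So the new entry is $(s_{i+1}a_{i+1})$, where $s_{i+1} = \Nm_{L/F}(b)/a_{i+1}$ is a sum of squares.

\emph{The remaining data are reproduced.} The algebra $L' = L_b \otimes_F F_{i+1}$ has an $(i+1)$-marking by Proposition~\ref{prop:step}. Since $g\varepsilon' - \varepsilon^0 = g(\varepsilon' - \varepsilon^0) + z_g$ for all $\varepsilon' \in S_b$, the map
\[ S_b \to \FF_2^{i+2}, \qquad \varepsilon' \mapsto (\lambda(\varepsilon' - \varepsilon^0), 1) \]
is equivariant for $\rho'$. Compose it with the restriction $\Hom_F(L', \bar F) \to S_b$.
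\end{proof}

\begin{proof}[Proof of Theorem~\ref{theo:general}]
If $F$ is not formally real, every element is a sum of squares. Take $s_i = a_i$ and the trivial homomorphism.

Suppose $F$ is formally real. A preordering which does not contain $-1$ is contained in an ordering, \cite[Ch.1]{BCR98}. So the chain condition is equivalent to the existence of identities
\[ -1 = \tau_0 - \tau_1 a_i - \tau_2 a_{i+1} + \tau_3 a_i a_{i+1} \qquad (1 \leq i < n), \]
in which the $\tau_j$ are sums of squares, possibly zero. Hence the $a_i$ already form a chain in a finitely generated subfield $F' \subseteq F$ containing $k$. Apply Proposition~\ref{prop:model} to $F'$, which alters the $a_i$ only by sums of squares, and then Proposition~\ref{prop:tower} with $i = n$. Finally, compose with $G_F \to G_{F'}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{theo:main}]
The implications $(1) \Rightarrow (2) \Rightarrow (3)$ follow from the definition of Massey products. For $(3) \Rightarrow (4)$, restrict to a real closure, where $(-1) \cup (-1) \neq 0$.

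Assume (4). If $K$ is not formally real, every element is a square and (1) is trivial. Otherwise $K$ has characteristic zero and contains a copy of $k$. Indeed, the numbers $c_j = 2\cos(\pi/2^j)$ satisfy $c_1 = 0$ and $c_{j+1}^2 = 2 + c_j$, and $2 + c_j$ is totally positive, hence a sum of squares, in $\QQ(c_j)$. So Theorem~\ref{theo:general} applies. The $s_i$ which it provides are squares in $K$, and we obtain a homomorphism $G_K \to U_{n+1}$ with superdiagonal $(a_1), \dots, (a_n)$. By Dwyer's theorem, (1) holds.
\end{proof}

\end{document}
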